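\documentclass[10pt]{amsart}

\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title{A short proof of $HD(M\setminus L)>0.353$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matheus and Moreira proved that the set of points of the Markov spectrum $M$ lying outside the Lagrange spectrum $L$ has Hausdorff dimension greater than $0.353$. We give a short proof of the slightly better bound $\log 2/\log 7=0.356\dots$. It assumes only Perron's description of the two spectra, and all of its computations can be done by hand.
\end{abstract}

\maketitle

\section{Introduction}

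\subsection{Statement of the main result}
The \emph{Lagrange spectrum} $L$ consists of the finite values of $\limsup_{q\to\infty}(q\|q\alpha\|)^{-1}$, where $\alpha$ is irrational and $\|\cdot\|$ is the distance to $\mathbb{Z}$. The \emph{Markov spectrum} $M$ consists of the finite values of $(\inf_{\mathbb{Z}^2\setminus\{0\}}|f|)^{-1}$, where $f$ is a real binary quadratic form of discriminant $1$. One has $L\subset M$; see \cite{CF} for the classical theory.

Freiman found points of $M\setminus L$ near $3.118$ in 1968 \cite{Fr68} and near $3.293$ in 1973 \cite{Fr73}. The gap of $L$ around the second example was studied by Berstein \cite{Be73}, and Flahive found infinitely many points of $M$ in it (see \cite[Chapter 3]{CF}). According to a footnote in \cite{ELMMV}, a 1976 thesis of You already showed that $M\setminus L$ has positive Hausdorff dimension near $3.118$.

Matheus and Moreira \cite{MM19} proved that $HD(M\setminus L)>0.353$ by describing $M$ inside the gap near $3.293$. Larger bounds have since come from regions above $\sqrt{12}$: they are $0.53128$ in \cite{MM20}, $0.537152$ in \cite{MMPV}, and $0.594561$ in \cite{EJM}, which builds on \cite{JMM}. These proofs use longer case analyses (about forty estimates in \cite{MM20}) and computer calculations of dimensions.

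The purpose of this note is to prove the theorem of \cite{MM19} with much less work.

\begin{theorem}\label{t.main}
The set $(M\setminus L)\cap(3.293044,\,3.2930443)$ has Hausdorff dimension at least $\log 2/\log 7$. In particular, $HD(M\setminus L)>0.353$.
\end{theorem}

The plan of the proof is Freiman's, in the form now called \emph{local uniqueness} and \emph{self-replication} \cite{MM20}. A value near $3.293044$ forces a certain word to appear, and this word forces a periodic tail on one side. As in \cite{MM19}, the other side is left free to run over a Cantor set. The ten coarse estimates of Lemma \ref{l.coarse} are essentially those of \cite[Chapter 3]{CF} and \cite{MM19}, and we reprove them. Two things are done differently.

\begin{itemize}
\item \emph{Self-replication comes from a single inequality.} In \cite{MM19} the word is extended digit by digit, using nine further estimates and an inductive minimization. We observe that, once three short words are excluded, the periodic continuation is the smallest possible one for eleven digits on \emph{both} sides. Hence all the ways of leaving the period can be ruled out at once.
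\item \emph{The Cantor set is built from the blocks $11$ and $2$}, in place of the blocks $1$ and $22$ used in \cite{MM19}. By the classical identity $[0;1,1,x]+[0;2,x]=1$, its two branches are mirror images of each other, and one derivative bound gives $\log2/\log7$. This replaces a computer calculation over $2^{12}$ intervals.
\end{itemize}

\begin{remark}
The article \cite{MM19} also finds the endpoints of the gap and the extreme points of $M$ in it. Theorem \ref{t.main} does not need this information, and we do not recover it. Nor do we improve on the later bounds quoted above.
\end{remark}

\subsection{Organization of the article}
Section \ref{s.prelim} fixes the notation. In Section \ref{s.copy} we place a copy of a Cantor set $K$ in $M\setminus L$. In Section \ref{s.dim} we bound $HD(K)$ and deduce Theorem \ref{t.main}.

\section{Some preliminaries}\label{s.prelim}

\subsection{Continued fractions}
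We use the usual rule for comparing two continued fractions $[0;c_1,c_2,\dots]$ with digits in $\{1,2\}$. Call a digit $c_k$ \emph{minimizing} if it is a $2$ with $k$ odd, or a $1$ with $k$ even. Then
\begin{equation}\label{e.order}
\text{the smaller number has the minimizing digit at the first place where they differ.}
\end{equation}

An infinite continued fraction $t=[0;c_1,c_2,\dots]$ with digits in $\{1,2\}$ satisfies $t>1/3$, and hence also $t<1/(1+1/3)=3/4$. Suppose that it begins with a word $w$ of length $n$, and let $p_k/q_k$ be its convergents. Then $t=(p_n+t'p_{n-1})/(q_n+t'q_{n-1})$ with $1/3<t'<3/4$. Therefore $[w]^-<t<[w]^+$, where $[w]^-$ and $[w]^+$ are the smaller and the larger of
\begin{equation}\label{e.bounds}
\frac{3p_n+p_{n-1}}{3q_n+q_{n-1}}\qquad\text{and}\qquad\frac{4p_n+3p_{n-1}}{4q_n+3q_{n-1}}.
\end{equation}

\subsection{Perron's description of the spectra}
For a sequence $A=(a_n)_{n\in\mathbb{Z}}$ of positive integers, put
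$$\lambda_n(A)=a_n+[0;a_{n-1},a_{n-2},\dots]+[0;a_{n+1},a_{n+2},\dots],$$
and let $\ell(A)=\limsup_{n\to+\infty}\lambda_n(A)$ and $m(A)=\sup_{n\in\mathbb{Z}}\lambda_n(A)$. Perron's theorem (see \cite{CF}) states that $L$ is the set of finite values of $\ell$, and $M$ is the set of finite values of $m$.

\subsection{Some notation}
Words are written without commas. We write $w^T$ for $w$ read backwards and $\overline{w}$ for its periodic repetition. A word with a starred digit \emph{occurs at $n$} in $A$ if it appears in $A$ with the starred digit in position $n$. If $A\in\{1,2\}^{\mathbb{Z}}$ and the word $w^T2^*z$ or its transpose occurs at $n$, then
\begin{equation}\label{e.lambda}
2+[w]^-+[z]^-<\lambda_n(A)<2+[w]^++[z]^+.
\end{equation}

Finally, $K$ denotes the set of numbers $[0;\gamma]$, where $\gamma$ is an infinite concatenation of the blocks $11$ and $2$.

\section{$HD(M\setminus L)\geq HD(K)$}\label{s.copy}

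Throughout this section,
$$T=3.2930444,\qquad J=(3.29301,\,T),\qquad W=122212^*1122.$$
Let $u=11222121122$ and $v=12221121222$. These are the first eleven digits to the right and to the left of an isolated $2$ in Freiman's periodic sequence $\overline{1122212}$. Let $u'=11222121121$ be $u$ with its last digit changed.

\subsection{The estimates}
Each word to which we apply \eqref{e.bounds} is a prefix of $u$ or $v$, possibly with its last digit changed. So all the fractions below can be checked from the following table of digits and convergents.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccccccc}
k&1&2&3&4&5&6&7&8&9&10&11\\ \hline
u_k&1&1&2&2&2&1&2&1&1&2&2\\
p_k/q_k&\frac11&\frac12&\frac35&\frac7{12}&\frac{17}{29}&\frac{24}{41}&\frac{65}{111}&\frac{89}{152}&\frac{154}{263}&\frac{397}{678}&\frac{948}{1619}\\ \hline
v_k&1&2&2&2&1&1&2&1&2&2&2\\
p_k/q_k&\frac11&\frac23&\frac57&\frac{12}{17}&\frac{17}{24}&\frac{29}{41}&\frac{75}{106}&\frac{104}{147}&\frac{283}{400}&\frac{670}{947}&\frac{1623}{2294}
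\end{array}
$$

\begin{lemma}\label{l.coarse}
Let $A\in\{1,2\}^{\mathbb{Z}}$. If one of the words \textup{(a)--(f)} below, or its transpose, occurs at $n$, then $\lambda_n(A)<3.29301$. If one of the words \textup{(i)--(iv)}, or its transpose, occurs at $n$, then $\lambda_n(A)>T$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{cr@{}ll}
\textup{(a)}&&1^*&\lambda_n<1+\frac34+\frac34=2.5\\
\textup{(b)}&&2^*2&\lambda_n<2+\frac34+\frac37<3.18\\
\textup{(c)}&11&2^*11&\lambda_n<2+\frac7{11}+\frac7{11}<3.28\\
\textup{(d)}&221&2^*1121&\lambda_n<2+\frac{17}{24}+\frac{25}{43}<3.29\\
\textup{(e)}&1221&2^*1122&\lambda_n<2+\frac{43}{61}+\frac{37}{63}<3.2923\\
\textup{(f)}&22221&2^*11222&\lambda_n<2+\frac{99}{140}+\frac{58}{99}<3.29301\\ \hline
\textup{(i)}&21&2^*12&\lambda_n>2+\frac7{10}+\frac7{10}=3.4\\
\textup{(ii)}&21&2^*111&\lambda_n>2+\frac7{10}+\frac{11}{18}>3.31\\
\textup{(iii)}&121&2^*112&\lambda_n>2+\frac{18}{25}+\frac{15}{26}>3.296\\
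\textup{(iv)}&2221&2^*11221&\lambda_n>2+\frac{41}{58}+\frac{61}{104}>3.2934
\end{array}
$$
\end{lemma}

\begin{proof}
The last column is \eqref{e.lambda}, with the bound $3/4$ on any side where no digit is prescribed.
\end{proof}

We need just three finer evaluations of \eqref{e.bounds}:
\begin{align}
2+[v]^-+[u]^-&=2+\tfrac{8502}{12017}+\tfrac{4983}{8510}=3.29304412\ldots>3.293044,\label{e.low}\\
2+[v]^++[u]^+&=2+\tfrac{5539}{7829}+\tfrac{3241}{5535}=3.29304428\ldots<3.2930443,\label{e.up}\\
2+[v]^-+[u']^-&=2+\tfrac{8502}{12017}+\tfrac{3395}{5798}=3.29304445\ldots>T.\label{e.exit}
\end{align}

\subsection{Description of $L\cap J$}

\begin{lemma}[Local uniqueness]\label{l.unique}
If $A\in\{1,2\}^{\mathbb{Z}}$ and $\lambda_n(A)\in J$, then $W$ or $W^T$ occurs at $n$.
\end{lemma}

\begin{proof}
No word of Lemma \ref{l.coarse}, and no transpose of one, occurs at $n$. By (a) and (b), the word $12^*1$ occurs at $n$. By (c) and (i), it extends to $212^*11$, after transposing $A$ if necessary. Now (ii), (iii), (d), (e), (iv) and (f), in this order, force
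$$a_{n+3}=2,\quad a_{n-3}=2,\quad a_{n+4}=2,\quad a_{n-4}=2,\quad a_{n+5}=2,\quad a_{n-5}=1.$$
Thus $W$ occurs at $n$.
\end{proof}

\begin{lemma}[Self-replication]\label{l.replicate}
Let $A\in\{1,2\}^{\mathbb{Z}}$ satisfy $\lambda_j(A)<T$ for $j=n-7,\,n,\,n+7$. If $W$ occurs at $n$, then $W$ occurs at $n+7$.
\end{lemma}

\begin{proof}
Take $n=0$, and put $y=[0;a_{-1},a_{-2},\dots]$ and $x=[0;a_1,a_2,\dots]$.

The first five digits of $y$ are those of $v$. The remaining digits of $v$ are minimizing, except the tenth. The first difference between $y$ and $v$ cannot be in the tenth place, since then (iii) would occur at $-7$. So either $y$ begins with $v$ or, by \eqref{e.order}, it exceeds every continued fraction that does. In both cases $y>[v]^-$.

The first four digits of $x$ are those of $u$. The remaining digits of $u$ are minimizing, except the ninth and the tenth. The first difference between $x$ and $u$ cannot be in either of these places, since then (i) or (ii), respectively, would occur at $7$. Suppose that $x$ does not begin with $u$. If the first difference is in place $11$, then $x$ begins with $u'$. If it is in one of the places $5,\dots,8$, then $x$ exceeds every continued fraction beginning with $u'$, by \eqref{e.order}. In both cases $x>[u']^-$, and \eqref{e.exit} gives $\lambda_0(A)=2+y+x>T$, a contradiction.

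Hence $a_1\dots a_{11}=u$. This gives $a_2\dots a_{11}=1222121122$, so $W$ occurs at $7$.
\end{proof}

\begin{proposition}\label{p.gap}
The interval $J$ contains no point of $L$ other than $b:=m(\overline{1122212})$.
\end{proposition}

\begin{proof}
Let $\ell(A)\in J$. Since $\lambda_n(A)>a_n$, we have $a_n\leq3$ for large $n$. A digit $a_n=3$ with $n$ large would then give $\lambda_n(A)>3+\frac14+\frac14$, so in fact $a_n\leq 2$ for large $n$. Changing the digits to the left of a fixed position does not affect $\ell(A)$, so we may assume that $A\in\{1,2\}^{\mathbb{Z}}$.

Choose $N$ such that $\lambda_j(A)<T$ for all $j\geq N-7$. There are infinitely many $n\geq N$ with $\lambda_n(A)\in J$, and by Lemma \ref{l.unique} the word $W$ or $W^T$ occurs at each of them.

If $W$ occurs at some $n\geq N$, then by Lemma \ref{l.replicate} it occurs at $n+7k$ for all $k\geq0$. So $A$ ends with $\overline{1122212}$.

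Otherwise $W^T$ occurs at arbitrarily large $n$. By Lemma \ref{l.replicate} applied to the transpose of $A$, it also occurs at $n-7,n-14,\dots$, down to a position smaller than $N$. Thus $a_N\dots a_n$ is a subword of $\overline{2122211}$ for arbitrarily large $n$, and $A$ ends with $\overline{2122211}$.

The two periods are transposes of each other, so $\ell(A)=b$ in both cases.
\end{proof}

\subsection{A copy of $K$ in $M\cap J$}
For $t\in[0,1]$, define
$$\Phi(t)=[2;\overline{1,1,2,2,2,1,2}]+[0;v_1,\dots,v_{11},2+t].$$

\begin{proposition}\label{p.copy}
One has $\Phi(K)\subset M\cap(3.293044,\,3.2930443)$.
\end{proposition}

\begin{proof}
Let $\gamma$ be an infinite concatenation of $11$ and $2$. Consider
$$A=\gamma^T\,2\,v^T\,2^*\,\overline{1122212}=\gamma^T\,2222\,1\,2\,11\,222\,1\,2^*\,\overline{1122212},$$
with the star in position $0$. Then $\lambda_0(A)=\Phi([0;\gamma])$. The word $v^T2^*u$ occurs at $0$, so $3.293044<\lambda_0(A)<3.2930443$ by \eqref{e.low} and \eqref{e.up}.

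It remains to show that $m(A)=\lambda_0(A)$. By (a) and (b), we need only examine the digits $2$ whose two neighbours are both $1$. They are of three kinds.
\begin{itemize}
\item At such a digit of $\gamma^T$ the word (c) occurs, because the $1$'s of $\gamma$ come in pairs. So $\lambda_n(A)<3.29301$ there.
\item At position $-7$ the word (f) occurs, so $\lambda_{-7}(A)<3.29301$.
\item The others are at the positions $7k$ with $k\geq0$, and they all have the same digits to their right. The digits to the left begin with $v2$ if $k=0$, and with $v1$ if $k\geq1$. The difference is in the twelfth place, so $\lambda_{7k}(A)<\lambda_0(A)$ for $k\geq1$ by \eqref{e.order}.
\end{itemize}
Hence $\Phi([0;\gamma])=m(A)\in M$.
\end{proof}

The map $\Phi$ is a nonconstant M\"obius transformation with no pole in $[0,1]$, so it is bi-Lipschitz there. By Propositions \ref{p.gap} and \ref{p.copy}, the set $\Phi(K)\setminus\{b\}$ lies in $M\setminus L$. Therefore
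\begin{equation}\label{e.reduction}
HD\big((M\setminus L)\cap(3.293044,\,3.2930443)\big)\geq HD(K).
\end{equation}

\section{$HD(K)\geq\log2/\log7$}\label{s.dim}

\begin{proposition}\label{p.dim}
One has $HD(K)\geq s:=\log2/\log7$.
\end{proposition}

\begin{proof}
Prefixing the block $2$ or the block $11$ to the expansion of $t$ gives, respectively,
$$\phi_2(t)=\frac1{2+t}\qquad\text{and}\qquad\phi_{11}(t)=1-\frac1{2+t}.$$
These maps send $I=[\frac38,\frac58]$ onto its subintervals $[\frac8{21},\frac8{19}]$ and $[\frac{11}{19},\frac{13}{21}]$, which are at distance $\frac3{19}$ from each other. In particular $K\subset I$. On $I$ we have
$$|\phi_2'(t)|=|\phi_{11}'(t)|=\frac1{(2+t)^2}\geq\frac{64}{441}>\frac17.$$

Define a surjection $h:K\to[0,1]$ by reading the blocks $2$ and $11$ as the binary digits $0$ and $1$. If $t,t'\in K$ share exactly their first $n$ blocks, then $|t-t'|\geq\frac3{19}7^{-n}$, and so
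$$|h(t)-h(t')|\leq2^{-n}=(7^{-n})^s\leq\left(\tfrac{19}{3}\,|t-t'|\right)^s.$$
Thus $h$ is H\"older with exponent $s$, and $1=HD(h(K))\leq HD(K)/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Combine \eqref{e.reduction} with Proposition \ref{p.dim}. Since $7^{11}<2\cdot10^9<2^{31}$, we have $\log2/\log7>11/31>0.353$.
\end{proof}

\end{document}
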